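# Stabilizers of dendric words are numerical semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé and Puzynina proved that the substitutions fixing an Arnoux–Rauzy word are the powers of a single substitution. We describe the monoid of morphisms fixing any uniformly recurrent word with connected extension graphs, and in particular any dendric word. This monoid is trivial or equal to $\{\varphi^n:n\in S\}$, where $\varphi$ is a free group automorphism and $S$ is a numerical semigroup. In the primitive case we give a formula for $S$. We deduce rigidity for a class strictly larger than the Arnoux–Rauzy words. Dendric words need not be rigid: every numerical semigroup occurs, although only finitely many occur on a given alphabet.

## 1. Introduction

Let $A$ be an alphabet with $d\ge2$ letters and let $F\supset A^*$ be the free group on $A$, with identity $\varepsilon$. Let $x\in A^{\mathbb N}$ contain every letter, and let $L$ be its set of factors. The *stabilizer* $\operatorname{Stab}(x)$ is the monoid of all morphisms $\sigma:A^*\to A^*$, possibly erasing, with $\sigma(x)=x$. The word $x$ is *rigid* if this monoid is generated by one element.

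The *extension graph* of $w\in L$ is the bipartite graph with left vertices $\{a:aw\in L\}$, right vertices $\{b:wb\in L\}$ and edges $\{(a,b):awb\in L\}$. We call $x$ *connected* if it is uniformly recurrent and all its extension graphs are connected. It is *dendric* if they are moreover trees. Sturmian words, Arnoux–Rauzy (strict episturmian) words and codings of regular interval exchanges are dendric [1, 2].

### Previous results

Rigidity was proved for Sturmian words by Séébold, Richomme–Séébold and Rao–Wen [15, 14, 13], and for characteristic Arnoux–Rauzy words by Krieger [12]. The strongest result in this line is due to Berthé and Puzynina [4]: *every Arnoux–Rauzy word generated by a substitution is rigid.*

For dendric words, Berthé, Dolce, Durand, Leroy and Perrin [3, Theorem 9] proved that two *primitive* substitutions in $\operatorname{Stab}(x)$ have a common power. To our knowledge, it has remained open whether dendric words are rigid. The stabilizer of an arbitrary aperiodic word need not be finitely generated [7].

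On the group side, Hilion [10] showed that the stabilizer in $\operatorname{Aut}(F)$ of an attracting fixed point of a fully irreducible automorphism is virtually cyclic. That result does not say which elements are substitutions, and we make no irreducibility assumption.

### New results

A *numerical semigroup* is a submonoid of $(\mathbb N,+)$ with finite complement.

**Theorem A.** *Let $x$ be connected, with $\operatorname{Stab}(x)\ne\{\mathrm{id}\}$. There are an automorphism $\varphi$ of $F$ of infinite order and a numerical semigroup $S$, both unique, such that*
$$\operatorname{Stab}(x)=\{\varphi^n:n\in S\}.$$

In particular the stabilizer is commutative and finitely generated, and $x$ is rigid exactly when $S=\mathbb N$. The proof also provides a number $\lambda>1$ and a nonzero homomorphism $\ell:F\to\mathbb R$, nonnegative on letters, with $\ell\circ\varphi=\lambda\ell$. This $\ell$ is a Perron–Frobenius eigenvector.

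To determine $S$, let $X$ be the set of bi-infinite words $y=y^-.y^+$ whose factors lie in $L$, where $y^+=y_0y_1\cdots$. A *left fork* is a pair $\pi=\{y,y'\}\subset X$ with $y^+=y'^+$ and $y_{-1}\neq y'_{-1}$. Its *stem* $y^+$ is a *left special ray*. The *valence* of this ray is the number of letters that precede it in $X$.

For $\rho\in\operatorname{Stab}(x)$, let $c(\rho,\pi)$ be the longest common suffix of $\rho(y^-)$ and $\rho(y'^-)$. Moving the origin of $\rho(y)$ and $\rho(y')$ to the start of this suffix gives a fork $\rho\pi$. Right forks and right special rays are defined symmetrically.

We shall see that the set $\Pi$ of all forks is finite and that this action extends to the group $\langle\varphi\rangle$. The *depth* of a fork is
$$\delta(\pi)=\lim_{n\in S,\ n\to\infty}\lambda^{-n}\,\ell\big(c(\varphi^n,\pi)\big).$$

**Theorem B.** *Let $x$ be connected.*

1. *If $x$ is fixed by a primitive substitution, then*
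$$S=\{n\ge0:\ \delta(\varphi^n\pi)\le\lambda^n\delta(\pi)\text{ for all }\pi\in\Pi\}.$$
*Hence $x$ is rigid if and only if $\delta(\varphi\pi)\le\lambda\delta(\pi)$ for all $\pi$.*
2. *Suppose that distinct left special rays have different valences and no common infinite suffix, and that the symmetric condition holds for right special rays. Then $x$ is rigid.*

An Arnoux–Rauzy word has only one special ray on each side, so part 2 contains the theorem of Berthé and Puzynina. Example 13 shows that it is strictly more general. The proof does not use episturmian morphisms.

**Theorem C.** *Let $d\geq 2$ and $Q_d=\operatorname{lcm}\big(1,\dots,\binom d2\big)$.*

1. *Every numerical semigroup containing all integers $n\ge d-1$ is the semigroup $S$ of a dendric word on $d$ letters. Thus the nontrivial stabilizers of dendric words are, up to isomorphism, exactly the numerical semigroups.*
2. *The semigroup $S$ of a dendric word on $d$ letters contains $Q_d$ and all $n\ge d^2Q_d$. Thus only finitely many semigroups occur for each $d$.*
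3. *Given a substitution $\sigma$ and a letter $a$ such that $x=\sigma^\omega(a)$ is dendric, one can compute generators of $\operatorname{Stab}(x)$ and decide whether $x$ is rigid.*

For example, the ternary word $x=acaabacacaacaab\cdots$ fixed by
$$\sigma:\ a\mapsto ac,\ b\mapsto a,\ c\mapsto aab\qquad\text{and}\qquad\tau:\ a\mapsto aca,\ b\mapsto ab,\ c\mapsto abac$$
is dendric and not rigid. Its stabilizer is generated by $\sigma=\varphi^2$ and $\tau=\varphi^3$, where $\varphi:a\mapsto ab,\ b\mapsto b^{-1}c,\ c\mapsto b^{-1}ca$.

**Theorem D.** *Let $x$ be the natural coding of a point $\xi$ under a regular interval exchange, with $\operatorname{Stab}(x)\neq\{\mathrm{id}\}$. Then $2\in S$, so $\operatorname{Stab}(x)$ is generated by at most two substitutions. If the forward orbit of $\xi$ contains an endpoint of an exchanged interval, then $x$ is rigid.*

Example 14 gives a three-interval exchange for which two generators are needed. We do not claim that the bounds in Theorem C(2) are sharp.

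## 2. Consequences of connectedness

In Sections 2–5 the word $x$ is connected, and $p_k$ is its prefix of length $k$. Elements of $A^*$ are called *positive*, and so are automorphisms that map $A$ into $A^*$.

Let $\mathcal C(n)$ be the number of factors of length $n$, and put $s(n)=\mathcal C(n+1)-\mathcal C(n)$. Then $s(n+1)-s(n)$ is the sum of $\#\text{edges}-\#\text{vertices}+1$ over the extension graphs of the factors of length $n$. So $s$ is nondecreasing with $s(0)=d-1$, and it is constant if $x$ is dendric. In particular $X$ is an infinite minimal shift, and no half $y^\pm$ of a point of $X$ is eventually periodic.

**Lemma 1.** *Let $f$ be a locally constant function on $X$ such that $f(y)=f(y')$ whenever $y^+=y'^+$ or $y^-=y'^-$. Then $f$ is constant.*

*Proof.* Call $(i,j)\in\mathbb N^2$ good if $f(y)$ depends only on $y_{[-i,j)}$. By compactness, $(0,N)$ and $(N,0)$ are good for some $N$. Hence so are all $(i,N)$ and $(N,j)$.

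Suppose that $(i+1,j)$ and $(i,j+1)$ are good. For fixed $w=y_{[-i,j)}$, the value $f(y)$ is a function of the edge $(y_{-i-1},y_j)$ of the extension graph of $w$, and adjacent edges have the same value. The graph is connected, so $(i,j)$ is good. By downward induction, $(0,0)$ is good. ∎

The next lemma is a relative of the return theorem for connected sets [1].

**Lemma 2.** *Let $F$ act on the right on a set, and let $\omega$ be a point such that $V=\{\omega p_k:k\ge0\}$ is finite. Then the orbit $\omega F$ is finite.*

*Proof.* For $w\in L$, let $D(w)$ be the set of $v\in V$ such that $vw'\in V$ for every prefix $w'$ of $w$. This set is nonempty, and $D(w_1w_2w_3)w_1\subset D(w_2)$. By uniform recurrence there is $N$ such that $|D(w)|$ takes its minimum value whenever $|w|\ge N$.

If $uv\in L$ and $|u|,|v|\ge N$, it follows that $D(uv)=D(u)$ and $D(u)u=D(v)$. So $f(y)=D(y_{[0,N)})$ is determined by $y^+$ and also by $y^-$. By Lemma 1 it is a constant set $W$. Likewise
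$$D(y_{[0,N)})\,y_0=D(y_{[0,N]})\,y_0=D(y_{[1,N]}),$$
so $Wa=W$ for every letter $a$. Thus $W$ is a nonempty invariant subset of $\omega F$, and $\omega F=W$ is finite. ∎

**Lemma 3.** *Every $\rho\in\operatorname{Stab}(x)$ extends to an automorphism of $F$. In particular it is non-erasing.*

*Proof.* Let $H=\rho(F)$. Each $p_k$ has the form $\rho(p_j)t$, with $t$ a prefix of the image of a letter. So there are finitely many cosets $Hp_k$, and $H$ has finite index $m$ by Lemma 2. Its rank $1+m(d-1)$ is at most $d$, whence $m=1$. A surjective endomorphism of $F$ is an automorphism. ∎

## 3. Proof of Theorem A

We regard $F$ as the vertex set of its Cayley tree, and $x$ as the end of the ray $R=\{p_k:k\ge0\}$. We use two standard facts.

- Roots in $F$ are unique. Hence two automorphisms that agree on a subgroup of finite index are equal.
- An automorphism $\psi$ is bi-Lipschitz and extends to a homeomorphism of $F\cup\partial F$. It has *bounded cancellation* [6]: if $g$ lies on a geodesic $[\xi,\eta]$, then $\psi(g)$ lies within a distance of $[\psi\xi,\psi\eta]$ that is bounded in terms of $\psi$ alone.

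Let $G\le\operatorname{Aut}(F)$ be the group generated by $\operatorname{Stab}(x)$. It fixes $x\in\partial F$, and $\operatorname{Stab}(x)$ is exactly the set of its positive elements.

**Lemma 4.** *The group $G$ is torsion-free.*

*Proof.* Let $\psi\in G$ satisfy $\psi^n=\mathrm{id}$ with $n\geq1$, and put $N(g)=\sum_{i=0}^{n-1}|\psi^i(g)|$. This function is Lipschitz and $\psi$-invariant. By bounded cancellation there is a constant $C$ with
$$N(p_k)\ge N(p_j)+(k-j)-C\qquad(j\le k).$$
Since $\psi$ fixes $x$, the vertex $\psi(p_k)$ is at bounded distance from some $p_{h(k)}$. Then $N(p_{h(k)})-N(p_k)$ is bounded, and hence so is $h(k)-k$. Thus $p_k^{-1}\psi(p_k)$ takes finitely many values.

Apply Lemma 2 to the action $\omega\cdot g=g^{-1}\omega\,\psi(g)$ of $F$ on itself, with $\omega=\varepsilon$. It shows that the fixed subgroup of $\psi$ has finite index. So $\psi=\mathrm{id}$. ∎

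Fix $\sigma\in\operatorname{Stab}(x)\setminus\{\mathrm{id}\}$. Call a letter $a$ *growing* if $|\sigma^n(a)|\to\infty$. Growing letters exist because $\sigma$ has infinite order. Images of the other letters contain no growing letter.

By uniform recurrence, the incidence matrix of $\sigma$ restricted to the growing letters is primitive, with Perron–Frobenius eigenvalue $\mu>1$. A homomorphism $\ell:F\to\mathbb R$ with $\ell\circ\sigma=\mu\ell$ must vanish on the non-growing letters. So these homomorphisms form a one-dimensional space. Choose $\ell$ in it, positive on the growing letters. By uniform recurrence there is $K$ with
$$\ell(w)\le K|w|\quad\text{and}\quad|w|\le K(\ell(w)+1)\qquad(w\in L).\tag{1}$$

The following rescaling argument is in the spirit of [5] and of Durand's use of return words [8].

**Lemma 5.** *The subgroup $\langle\sigma\rangle$ has finite index in $G$.*

*Proof.* For $g\ne\varepsilon$ put $O(g)=R\cap gR$. Since $x$ is not eventually periodic, $O(g)$ is empty or a finite segment
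$$\{p_i,\dots,p_{i+m}\}=g\{p_j,\dots,p_{j+m}\}.$$
In the second case $g=p_ip_j^{-1}$, and we set
$$\operatorname{len}(g)=\ell(p_i^{-1}p_{i+m}),\qquad\operatorname{pos}(g)=\ell(p_i)+\ell(p_j).$$
By (1), a bound on $\operatorname{pos}(g)$ leaves finitely many possibilities for $g$.

*Step 1.* We claim that there is $C>0$ with the following property. If $O(\sigma g)\neq\emptyset$ and $\operatorname{len}(\sigma g)>C$, then $O(g)\ne\emptyset$ and
$$\operatorname{len}(\sigma g)\le\mu\operatorname{len}(g)+C,\qquad\mu\operatorname{pos}(g)\le\operatorname{pos}(\sigma g)+C.\tag{2}$$

Let $O'$ be $O(g)$ if this is nonempty, and otherwise the vertex of $R$ closest to $gR$. Every geodesic from $R$ to $gR$ meets $O'$.

Since $\sigma(x)=x$, any $v\in O(\sigma g)$ is within $\max_a|\sigma(a)|$ of a vertex $\sigma(r)$ with $r\in R$, and of a vertex $\sigma(r')$ with $r'\in gR$. As $\sigma^{-1}$ is Lipschitz, $r$ is at bounded distance from $r'$, and hence from $O'$. So $O(\sigma g)$ lies within a distance $C_0$ of $\sigma(O')$, where $C_0\geq1$ is independent of $g$.

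If $O(g)$ is empty, then $O(\sigma g)$ has at most $2C_0$ edges. Otherwise $O(\sigma g)$ contains the segment spanned by $\sigma(O(g))$ and exceeds it by at most $C_0$ edges at each end. The claim follows with $C=2C_0\max_a\ell(a)$.

*Step 2.* Put $B=C/(\mu-1)$. Choose a prefix $u$ of $x$ that contains every letter and satisfies $\ell(u)>C+B$. Let $H$ be the group generated by the nonempty words $p$ such that $pu$ is a prefix of $x$.

The word $u$ occurs with bounded gaps. So $H$ is finitely generated and there are finitely many cosets $Hp_k$. Thus $H$ is generated by a finite set $P$ of such words $p$, and it has finite index by Lemma 2. An automorphism is therefore determined by its values on $P$.

Let $\rho\in\operatorname{Stab}(x)$ and put $t=\ell(\rho(u))\ge\ell(u)$. Choose $k\ge0$ with
$$\mu^k(C+B)<t\le\mu^{k+1}(C+B).$$
Fix $p\in P$ and put $g_i=\sigma^{-i}\rho(p)$. Both $\rho(u)$ and $\rho(p)\rho(u)$ are prefixes of $x$. Hence $\operatorname{len}(g_0)\ge t$ and $\operatorname{pos}(g_0)=\ell(\rho(p))\le|p|\,t$. By induction using (2), for $0\le i\le k$ the set $O(g_i)$ is nonempty and
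$$\operatorname{len}(g_i)+B\ge\mu^{-i}t>C+B,\qquad\operatorname{pos}(g_i)-B\le\mu^{-i}|p|\,t.$$
Thus $\operatorname{pos}(g_k)\le B+|p|\mu(C+B)$. So $\sigma^{-k}\rho$ belongs to a finite set independent of $\rho$.

*Step 3.* There are therefore finitely many cosets $\langle\sigma\rangle\rho$ with $\rho\in\operatorname{Stab}(x)$. Right multiplication by an element of $\operatorname{Stab}(x)$ maps this finite set injectively into itself, and so permutes it. Hence $G$ preserves the set, which must contain every coset. ∎

A torsion-free group with an infinite cyclic subgroup of finite index is infinite cyclic. So $G=\langle\varphi\rangle$, and we may assume $\sigma=\varphi^r$ with $r\ge1$. Let $S=\{n\in\mathbb Z:\varphi^n\in\operatorname{Stab}(x)\}$.

Elements of $\operatorname{Stab}(x)$ do not decrease $\ell$ on prefixes of $x$, so no negative power of $\sigma$ lies in $\operatorname{Stab}(x)$. Hence $S\subset\mathbb N$. As $S$ is a monoid that generates $\mathbb Z$ as a group, it is a numerical semigroup. The condition $S\subset\mathbb N$ singles out one of the two generators of $G$, which gives uniqueness. This proves Theorem A.

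Finally, $\varphi$ commutes with $\sigma$, so $\ell\circ\varphi=\lambda\ell$ for a real number $\lambda$ with $\lambda^r=\mu$. Taking an odd $n\in S$ shows that $\lambda>0$. Hence $\lambda>1$. ∎

## 4. Proof of Theorem B

We may assume that the stabilizer is nontrivial, and we keep the notation of Section 3.

### Counting forks

The first lemma is a classical kind of count.

**Lemma 6.** *The number $s=\sup_n s(n)$ is finite. On each side, the sum of $(\text{valence}-1)$ over the special rays is at most $s$, and there are at most $\binom{s+1}2$ forks. Only finitely many $y\in X$ have a given $y^+$.*

*Proof.* Choose $N$ such that every factor of length $N$ contains a growing letter. Let $n_k$ be the minimum of $|\sigma^k(a)|$ over the growing letters. Every factor of length $n_k$ occurs in $\sigma^k(w)$ for some $w\in L$ of length $N+1$, starting within the image of the first letter of $w$. By (1), $\max_a|\sigma^k(a)|=O(n_k)$. So $\mathcal C(n_k)=O(n_k)$, and the nondecreasing sequence $s(n)$ is bounded.

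The number $s(n)$ is the sum of $(\#\text{left extensions}-1)$ over the factors of length $n$. Taking long prefixes of special rays gives the bound on valences.

Let $r$ be the right half of a point of $X$. Its left extensions $ur$ are pairwise distinct and form a tree without leaves. So the number of $y\in X$ with $y^+=r$ is $1+t(r)$, where $t(r)\le s$ is the sum of $(\text{valence}-1)$ over the left special rays having $r$ as a suffix.

Choose $r_1,\dots,r_m$, no two with a common infinite suffix, such that every left special ray ends with some $r_i$. Then $\sum_i t(r_i)\le s$. Each left fork shifts to a pair of points with right half some $r_i$, and this pair determines the fork. So there are at most $\sum_i\binom{t(r_i)+1}2\le\binom{s+1}2$ left forks. The other side is symmetric. ∎

### The action on lines

Let $\Lambda$ be the set of oriented lines in the Cayley tree that are labelled by points of $X$. We identify $X$ with the set of lines of $\Lambda$ through $\varepsilon$, so that $\Lambda=FX$. Automorphisms act on oriented lines through their action on ends.

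For $\rho\in\operatorname{Stab}(x)$, this action sends $gy$ to $\rho(g)\rho(y)$, where $\rho(y)=\rho(y^-).\rho(y^+)\in X$. The shifts of points of $\rho(X)$ form a closed invariant set, which equals $X$ by minimality. So $\rho\Lambda=\Lambda$, and $G$ permutes $\Lambda$.

**Lemma 7.** *We have $n\in S$ if and only if $\varphi^nX\subset X$.*

*Proof.* Necessity is clear. Suppose that $\varphi^nX\subset X$. Given a letter $a$, take $y\in X$ with $y_0=a$. Both $y$ and $a^{-1}y$ lie in $X$, so the line $\varphi^n y$ passes through $\varepsilon$ and $\varphi^n(a)$. Hence $\varphi^n(a)$ or its inverse is a nonempty positive word. Applying $\varphi^m$ with $m,m+n\in S$ excludes the second possibility. ∎

Two distinct lines of $\Lambda$ with a common forward end, or a common backward end, intersect in a ray. For such a pair $\pi$, let $v(\pi)$ be the vertex at which they separate. The forks are the pairs with $v(\pi)=\varepsilon$. So $\Pi$ is identified with the set of $F$-orbits of these pairs, and $G$ acts on $\Pi$, preserving each side.

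For $\psi\in G$ put
$$c(\psi,\pi)=v(\psi\pi)^{-1}\psi(v(\pi))\quad\text{(left forks)},\qquad c(\psi,\pi)=\psi(v(\pi))^{-1}v(\psi\pi)\quad\text{(right forks)}.$$
Here $\psi\pi$ means the image pair of lines. The result depends only on the $F$-orbit of $\pi$. For $\psi\in\operatorname{Stab}(x)$ it is the factor of $x$ defined in the introduction. For left forks,
$$c(\chi\psi,\pi)=c(\chi,\psi\pi)\,\chi\big(c(\psi,\pi)\big).\tag{3}$$
For right forks the same identity holds with the two factors exchanged.

Let $q$ be the order of the permutation of $\Pi$ induced by $\varphi$, and set
$$\delta(\pi)=\frac{\ell(c(\varphi^q,\pi))}{\lambda^q-1}.$$
Apply (3) to both sides of $\varphi^q\varphi^n=\varphi^n\varphi^q$, and then apply $\ell$. This gives
$$\ell\big(c(\varphi^n,\pi)\big)=\lambda^n\delta(\pi)-\delta(\varphi^n\pi)\qquad(n\in\mathbb Z).\tag{4}$$
So $\delta$ is the limit defined in the introduction, and $\delta\ge0$. Moreover,
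$$n\in S\ \Longrightarrow\ \delta(\varphi^n\pi)\le\lambda^n\delta(\pi)\ \text{ for all }\pi.\tag{5}$$

**Lemma 8.** *If $\delta(\pi)=0$, then $c(\varphi^n,\pi)=\varepsilon$ for all $n$.*

*Proof.* By (5), $\delta$ vanishes on the $G$-orbit of $\pi$. Let $\pi'$ be in this orbit. For $n\in S$, the factor $c(\varphi^n,\pi')$ has $\ell$-value $0$ by (4), and hence length at most $K$ by (1).

By (3), $c(\varphi^{kqn},\pi')$ is a product of positive words, $k$ of which are images of $c(\varphi^n,\pi')$ under non-erasing morphisms. Taking $k>K$ gives $c(\varphi^n,\pi')=\varepsilon$ for all $n\in S$. For arbitrary $n$, apply (3) to $\varphi^m\varphi^n$ with $m,m+n\in S$. ∎

The main step is a converse to (5).

**Proposition 9.** *Let $n\ge0$. Suppose that each $\pi\in\Pi$ satisfies one of the following conditions:*

- *(a) $\delta(\varphi^n\pi)<\lambda^n\delta(\pi)$;*
- *(b) $\delta(\pi)=0$;*
- *(c) $\delta(\varphi^n\pi)=\lambda^n\delta(\pi)$, and $\ell$ is positive on all letters.*

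*Then $n\in S$.*

*Proof.* Put $\psi=\varphi^n$ and $Y=\{y\in X:\psi y\in X\}$. A line passes through $\varepsilon$ exactly when its two ends, written as reduced words, have different first letters. Since $\psi$ is continuous on $\partial F$, the set $Y$ is open and closed.

The set $\{y\in X:y^+=x\}$ is nonempty and finite. Each element of $\operatorname{Stab}(x)$ maps it injectively into itself, so $G$ permutes it. Thus $Y\ne\emptyset$.

Suppose that $y\in Y$ and $y'\in X\setminus Y$ satisfy $y^+=y'^+$, and let $\pi$ be this pair of lines. Then $v(\pi)=w^{-1}$ with $w$ positive. The line $\psi y$ passes through $\varepsilon$ and $\psi y'$ does not, so they merge strictly after $\varepsilon$. That is, $v=v(\psi\pi)$ is a nonempty positive word. By the definition of $c$,
$$\psi(w)\,v\,c(\psi,\pi)=\varepsilon.\tag{6}$$
Hence $\lambda^n\ell(w)+\ell(v)+\ell(c(\psi,\pi))=0$. By (4), this is impossible in cases (a) and (c).

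In case (b), Lemma 8 turns (6) into $\psi(w)v=\varepsilon$. Applying $\varphi^m$ with $m,m+n\in S$ makes the left side a nonempty positive word, which is again impossible.

The case $y^-=y'^-$ is symmetric. Lemma 1, applied to the indicator function of $Y$, gives $Y=X$. Then $n\in S$ by Lemma 7. ∎

*Proof of Theorem B(1).* If $\operatorname{Stab}(x)$ contains a primitive substitution, then $\ell$ is positive on all letters. Combine (5) with Proposition 9. ∎

*Proof of Theorem B(2).* First, the depth of a fork depends only on its stem. Indeed, let $m\in S$ be a positive multiple of $q$, and let $\pi$ be a left fork with stem $r$. Since $\varphi^m\pi=\pi$, we have $r=c(\varphi^m,\pi)\,\varphi^m(r)$. As $r$ is not eventually periodic, this equation determines $c(\varphi^m,\pi)$. By (4) it determines $\delta(\pi)$.

Now use the hypothesis. Any two lines of $\Lambda$ with forward end $r$ give a fork whose stem shares an infinite suffix with $r$. That stem must be $r$, so the two lines separate at $\varepsilon$. Hence the number of lines with forward end $r$ equals the valence of $r$.

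The number of lines with a given forward end is preserved by $\varphi$. So the stems of $\pi$ and $\varphi\pi$ have the same valence, and are therefore equal. Thus $\delta(\varphi\pi)=\delta(\pi)$. The same holds for right forks. Every fork satisfies (a) or (b) with $n=1$, so $1\in S$. ∎

## 5. Proof of Theorem C(2) and C(3)

We need the standard bound on cancellation in terms of volume (compare [5, Lemma 3.1]).

**Lemma 10.** *For $\tau\in\operatorname{Stab}(x)$ and $\pi\in\Pi$,*
$$\ell(c(\tau,\pi))\le\sum_{a\in A}\ell(\tau(a))-\sum_{a\in A}\ell(a).$$

*Proof.* Let $\Gamma$ be the rose whose petals are subdivided and labelled by the words $\tau(a)$. The labelling map from $\Gamma$ to the standard rose is a product of Stallings folds [16]. Each fold is a homotopy equivalence, since $\tau$ is an automorphism. Each fold identifies two edges with the same label, and the $\ell$-values of these labels, one for each fold, sum to the right side of the inequality.

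Let $\pi=\{y,y'\}$ be, say, a left fork. It gives two directed lines in the universal cover of $\Gamma$, whose intersection is labelled $\tau(y^+)$. After all the folds, their intersection is labelled $c(\tau,\pi)\tau(y^+)$.

In the universal cover, a fold identifies two distinct edges only if they are adjacent and carry the label of that fold. Directed lines remain embedded. So each fold extends the intersection by at most one edge, carrying that label. ∎

*Proof of C(2).* For a dendric word we have $s=d-1$. By Lemma 6, $q$ divides $Q_d$. Every fork satisfies (a) or (b) with $n=q$, so $q\in S$ and $Q_d\in S$.

Put $\tau=\varphi^q$ and $\nu=\lambda^q$. Let $\ell_-$ and $\ell_+$ be the least and greatest positive values of $\ell$ on letters. The matrix of $\tau$ on the growing letters is primitive. So for growing letters $a$ and $b$, the letter $b$ occurs in some $\tau^k(a)$ with $k\le d-1$. This gives
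$$\ell_+\le\nu^{d-1}\ell_-.$$

Next, take a letter $a$ with $\ell(a)=\ell_-$. If $\tau^d(a)$ contained only one occurrence of a growing letter, so would every $\tau^k(a)$ with $0\le k\le d$. Then $\ell$ would take the $d+1$ distinct values $\nu^k\ell_-$ on letters, which is impossible. Hence $\nu^d\ge2$, and $d\le2^{d-1}\le\nu^{d(d-1)}$.

By Lemma 10, every depth is at most $d\ell_+$. If $\delta(\pi)>0$, then $c(\tau,\pi)$ contains a growing letter, so $\delta(\pi)>\ell_-/\nu$. For such $\pi$ and any $n\ge qd^2$,
$$\delta(\varphi^n\pi)\le d\ell_+<d\nu^d\delta(\pi)\le\nu^{d^2}\delta(\pi)\le\lambda^n\delta(\pi).$$
Proposition 9 gives $n\in S$. ∎

*Proof of C(3).* Put $N=d^2Q_d$ and write $\sigma=\varphi^r$. The semigroup $S$ is generated by its elements $n<2N$. For such $n$ we have $3Nr-n\in S$, so $|\varphi^n(b)|\le|\sigma^{3N}(b)|$ for every letter $b$. Only finitely many morphisms satisfy these bounds.

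A morphism $\rho$ fixes $x$ if and only if it commutes with $\sigma$ and $\rho(a)$ begins with $a$. Necessity follows from Theorem A. Conversely, under these conditions $\rho(\sigma^k(a))=\sigma^k(\rho(a))$ begins with $\sigma^k(a)$ for all $k$.

We can therefore list a finite generating set of $\operatorname{Stab}(x)$. The word is rigid if and only if all members of the list are powers of one member. This is a finite check, since the total length of the images of letters under the powers of a non-identity member is nondecreasing and unbounded. ∎

## 6. Proof of Theorem C(1)

Say that a uniformly recurrent word has *property (P)* if every left special factor is a prefix and every prefix can be extended to the left by every letter.

Such a word is dendric. Indeed, the extension graph of a factor that is not a prefix is a star. If $wb$ is a prefix, then in the graph of $w$ the right vertex $b$ is adjacent to all left vertices, and every other right vertex has degree one.

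Let $m=d-1$ and $A=\{0,\dots,m\}$. Let $z=\theta^\omega(m)$ be the fixed point of the primitive substitution
$$\theta(i)=i+1\quad(i<m),\qquad\theta(m)=m\,0.$$
Write $i^+=i+1\bmod d$. The last letter of $\theta(i)$ is $i^+$. Induction on the words $\theta^k(m)$ shows that in $z$ a letter $i$ can be followed only by $i^+$ or $m$. In particular, $m$ is the only left special letter.

The special factors of such words were studied in [9]. We prove what we need directly.

**Lemma 11.** *The word $z$ has property (P).*

*Proof.* Some word $im$ is a factor, and hence so is $\theta^k(i)\theta^k(m)$ for every $k$. The last letter of $\theta^k(i)$ runs periodically through $A$. So every prefix has all left extensions.

The cuts of the factorization $z=\theta(z)$ lie exactly in front of the nonzero letters. Let $w$ be a nonempty left special factor. It begins with $m$. Write $w=\theta(v)t$, where $t$ starts at the last nonzero letter of $w$. We show by induction on $|w|$ that $w$ is a prefix.

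If $v$ is empty, then $w$ is $m$ or $m0$, and both are prefixes. Otherwise, two occurrences of $w$ with different preceding letters come from factors $a_1vb_1$ and $a_2vb_2$. Here $a_1\ne a_2$, and both $\theta(b_1)$ and $\theta(b_2)$ begin with $t$. So $v$ is left special and begins with $m$, which gives $|v|+1<|w|$. By induction, $z$ has a prefix $vb_0$ with $b_0\in A$.

If $b_1=b_2$, then $vb_1$ is left special, so $b_0=b_1$ by induction. If $b_1\ne b_2$, then $b_0\in\{b_1,b_2\}$, since a letter has at most two successors. In both cases $\theta(b_0)$ begins with $t$, so $w$ is a prefix. ∎

**Lemma 12.** *We have $\operatorname{Stab}(z)=\{\theta^n:n\ge0\}$.*

*Proof.* Let $\rho\in\operatorname{Stab}(z)\setminus\{\mathrm{id}\}$. By Theorem A, $\rho$ commutes with $\theta$, and $\rho^i=\theta^j$ for some $i,j\ge1$. Since $\theta^j(0)$ does not begin with $0$, neither does $\rho(0)$. For $1\le k\le m$, the word $\rho(k)=\theta^k(\rho(0))$ does not begin with $0$ either.

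Every factor of $z$ not beginning with $0$ lies in $\theta(A^*)$. So $\theta^{-1}\rho$ is positive and belongs to $\operatorname{Stab}(z)$. We conclude by induction on the exponent of $\rho$ in Theorem A. ∎

Now let $S$ be a numerical semigroup containing all $n\ge m$. We regard letters as integers, so the letters $0$ and $m$ belong to $S$. Define
$$\alpha(j)=i\,(i+1)\cdots j,\qquad\text{where }i=\max(S\cap[0,j]).$$
This is an automorphism of $F$, because $j=\alpha(j)$ for $j\in S$ and $j=\alpha(j-1)^{-1}\alpha(j)$ otherwise.

In $z$, a letter $j\notin S$ is always preceded by $j-1$. Cutting in front of each letter of $S$ therefore gives:

$(*)$ A nonempty factor of $z$ lies in $\alpha(A^*)$ if and only if its first letter is in $S$.

The same cuts give $z=\alpha(x)$ for a unique infinite word $x$. Occurrences of a nonempty word $w$ in $x$ correspond to occurrences of $\alpha(w)$ in $z$ that are followed by a letter of $S$. In particular $x$ is uniformly recurrent.

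*The word $x$ has property (P), and so is dendric.* Since $\alpha(j)$ ends with $j$, Lemma 11 shows that the prefixes of $x$ have all $d$ left extensions.

Let $w$ be a nonempty left special factor of $x$, with last letter $j$. Then $\alpha(w)$ is left special in $z$, so it is a prefix of $z$. If the next letter of $z$ is in $S$, then $w$ is a prefix of $x$. Otherwise that letter is $j^+\notin S$. In this case every occurrence of $w$ in $x$ gives an occurrence of $\alpha(w)m$ in $z$. So $\alpha(w)m$ is left special but is not a prefix, contradicting Lemma 11.

*The stabilizer of $x$.* Put $\varphi=\alpha^{-1}\theta\alpha$. This automorphism has infinite order and fixes $x\in\partial F$.

If $n\in S$, then $\theta^n\alpha(j)$ is a factor of $z$ beginning with $\min(i+n,m)$ for some $i\in S$. This letter is in $S$, so $\varphi^n$ is positive by $(*)$.

If $n\ge0$ and $n\notin S$, then $\theta^n\alpha(0)$ is the single letter $n$. By $(*)$, $\varphi^n$ is not positive.

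Finally, let $\rho\in\operatorname{Stab}(x)$. Every $\theta^m(j)$ begins with $m$, so $\alpha^{-1}\theta^m$ is positive by $(*)$. Hence $\alpha\rho\alpha^{-1}\theta^m\in\operatorname{Stab}(z)$, and Lemma 12 gives $\rho=\varphi^n$ for some $n\in\mathbb Z$. By Theorem A, $\operatorname{Stab}(x)$ cannot contain powers of $\varphi$ with exponents of both signs, so $n\ge0$.

Therefore $\operatorname{Stab}(x)=\{\varphi^n:n\in S\}$. ∎

The ternary example in the introduction is the case $d=3$, $S=\{0,2,3,\dots\}$, with $a=2$, $b=0$, $c=1$.

**Example 13** (Theorem B(2) goes beyond Arnoux–Rauzy words). Consider the fixed point of the primitive substitution
$$\eta:\ a\mapsto abe,\quad b\mapsto ac,\quad c\mapsto a,\quad e\mapsto ab.$$
Its factors of length two are $aa,ba,ca,ea,ab,ac,be$. The proof of Lemma 11 applies, with cuts in front of the letters $a$, after two additions. When $v$ is empty, note that $ac=\eta(b)$ is not left special. When $b_0,b_1,b_2$ are distinct, they are $a,b,c$ in some order, which forces $t=a$. So the word has property (P). It is dendric and has one left special ray.

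If a factor $u$ can be followed by each of $a,b,c$, so can $\eta(u)a$. If $u$ can be followed by both $a$ and $e$, so can $\eta(u)ab$. Iterating from the empty word gives right special rays $r=\eta(r)a$ and $r'=\eta(r')ab$, of valences $3$ and $2$. By Lemma 6 there are no others.

Suppose that $r=tv$ and $r'=tv'$ with $t$ left-infinite. Since $t$ is not eventually periodic,
$$v\,(\eta(v)a)^{-1}=v'\,(\eta(v')ab)^{-1}\quad\text{in }F.$$
The homomorphism $\chi:F\to\mathbb Z/5\mathbb Z$ sending $a,b,c,e$ to $1,2,1,3$ satisfies $\chi\circ\eta=\chi$. Applying it gives $\chi(b)=0$, which is false.

So Theorem B(2) applies. The word is not Arnoux–Rauzy, since it has two right special rays.

## 7. Proof of Theorem D

Let $T$ exchange intervals $I_a$, $a\in A$, that are closed on the left, open on the right, and partition $[0,1)$. It is *regular* if the orbits of the $d-1$ interior endpoints are infinite and disjoint.

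We use the standard symbolic model [11]. The map $T$ is minimal. The shift $X$ consists of the two-sided codings of points of $[0,1)$, together with the left limits of these codings at points of $(0,1]$. The projection $P:X\to[0,1]$ is continuous and onto. It is at most two-to-one, and one-to-one outside a countable set. Either half of $y$ determines $P(y)$.

Conversely, two points with the same projection share a half. Otherwise some orbit would pass through an interior endpoint of some $T(I_a)$ and, at the same or a later time, through an interior endpoint of some $I_b$. Regularity forbids this. Thus
$$P(y)=P(y')\iff y^+=y'^+\ \text{ or }\ y^-=y'^-.$$

Substitutions preserve the relation on the right. So for $n\in S$ there is a continuous map $h_n:[0,1]\to[0,1]$ with $h_n\circ P=P\circ\varphi^n$, and $h_{m+n}=h_mh_n$.

The map $\varphi^n$ is injective on $X$. So the fibres of $h_n$ have at most two points, and only countably many have two. By the intermediate value theorem, $h_n$ is strictly monotone. Its orientation defines a homomorphism $S\to\{\pm1\}$, which extends to $\mathbb Z$. Hence $h_n$ is increasing for every even $n\in S$.

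Put $k=1$ if all the $h_n$ are increasing, and $k=2$ otherwise. We show that $k\in S$.

Choose an even $m$ with $m,m+k\in S$. The maps $f=h_m$ and $g=h_{m+k}$ are increasing and commute. If $g(1)>f(1)$, then $g^j(1)>f^j(1)$ for all $j\ge1$. Indeed, inductively,
$$g^{j+1}(1)>g^j(f(1))=f(g^j(1))>f^{j+1}(1).$$
But for nonzero $j\in S$ we have $g^j=f^jh_{jk}$, so $g^j(1)\le f^j(1)$. Thus $g(1)\le f(1)$. In the same way, $g(0)\ge f(0)$.

Therefore $P(\varphi^{m+k}X)\subset P(\varphi^mX)$. It follows that $\varphi^{m+k}X\setminus\varphi^mX$ is countable. This difference is open in the Cantor set $\varphi^{m+k}X$, so it is empty. Hence $\varphi^kX\subset X$, and $k\in S$ by Lemma 7. In either case $2\in S$, so $S$ is generated by $2$ and its least odd element.

Now suppose that the forward orbit of $\xi$ contains an endpoint. It suffices to show that each $h_n$ is increasing. Let $y$ be the coding of $\xi$. Since $(\varphi^ny)^+=x$, we have $h_n(\xi)=\xi$. If $\xi=0$, this forces $h_n$ to be increasing.

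If $\xi>0$, its forward orbit contains an interior endpoint, because $T^{-1}(0)$ is one. So the left limit coding $y'$ at $\xi$ satisfies $y'^+\ne x$. Suppose that $h_n$ is decreasing. Applying $\varphi^n$ to the codings of points that tend to $\xi$ from the right then gives $\varphi^ny=y'$. This contradicts $(\varphi^ny)^+=x$. ∎

**Example 14** (two generators can be needed). Let $r=\sqrt2-1$. Let $T$ reverse the order of three intervals $U,V,W$ of lengths $r^2,r,r$. Its first return map to $[0,r)$ reverses three intervals of lengths $r^2,r^2,r^3$, with itineraries $UW$, $VVW$, $VW$.

Away from endpoints, the map $t\mapsto r(1-t)$ conjugates $T$ to this return map. Its fixed point $\xi=1-1/\sqrt2$ is not in $\mathbb Z[\sqrt2]$, so the orbit of $\xi$ avoids all endpoints. Hence the coding $z$ of $\xi$ is fixed by
$$\theta:\ U\mapsto VW,\quad V\mapsto VVW,\quad W\mapsto UW.$$

The first return map of $T$ to $[r^2,1)$ exchanges three intervals $a,b,c$ with itineraries $\alpha(a)=WU$, $\alpha(b)=V$ and $\alpha(c)=W$. This exchange is regular. Indeed, it is an irrational rotation whose translations lie in $2\mathbb Z+\sqrt2\,\mathbb Z$, and its two interior endpoints differ by $r^2=3-2\sqrt2$, which is not in that group.

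The coding $x$ of $\xi$ under this exchange satisfies $\alpha(x)=z$. So it is fixed by
$$\psi=\alpha^{-1}\theta\alpha:\quad a\mapsto c^{-1}acbc,\quad b\mapsto bbc,\quad c\mapsto c^{-1}ac.$$
We have $\psi^2:a\mapsto bacbbac,\ b\mapsto bbcbbac,\ c\mapsto bac$. These words are products of $b$, $bc$ and $bac$, whose $\psi$-images are $bbc$, $bbac$ and $bbacbac$. So $\psi^2$ and $\psi^3$ are positive while $\psi$ is not, and $x$ is not rigid.

## References

1. V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, G. Rindone, *Acyclic, connected and tree sets*, Monatsh. Math. 176 (2015).
2. V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, G. Rindone, *Bifix codes and interval exchanges*, J. Pure Appl. Algebra 219 (2015).
3. V. Berthé, F. Dolce, F. Durand, J. Leroy, D. Perrin, *Rigidity and substitutive dendric words*, Internat. J. Found. Comput. Sci. 29 (2018).
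4. V. Berthé, S. Puzynina, *On the rigidity of Arnoux–Rauzy words*, arXiv:2205.07707.
5. M. Bestvina, M. Feighn, M. Handel, *Laminations, trees, and irreducible automorphisms of free groups*, Geom. Funct. Anal. 7 (1997).
6. D. Cooper, *Automorphisms of free groups have finitely generated fixed point sets*, J. Algebra 111 (1987).
7. V. Diekert, D. Krieger, *Some remarks about stabilizers*, Theoret. Comput. Sci. 410 (2009).
8. F. Durand, *A characterization of substitutive sequences using return words*, Discrete Math. 179 (1998).
9. C. Frougny, Z. Masáková, E. Pelantová, *Complexity of infinite words associated with beta-expansions*, RAIRO Theor. Inform. Appl. 38 (2004).
10. A. Hilion, *On the maximal subgroup of automorphisms of a free group $F_N$ which fix a point of the boundary $\partial F_N$*, Int. Math. Res. Not. (2007).
11. M. Keane, *Interval exchange transformations*, Math. Z. 141 (1975).
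12. D. Krieger, *On stabilizers of infinite words*, Theoret. Comput. Sci. 400 (2008).
13. H. Rao, Z.-Y. Wen, *Invertible substitutions with a common periodic point*, in *Recent Developments in Fractals and Related Fields*, Birkhäuser, 2010.
14. G. Richomme, P. Séébold, *Completing a combinatorial proof of the rigidity of Sturmian words generated by morphisms*, Theoret. Comput. Sci. 428 (2012).
15. P. Séébold, *On the conjugation of standard morphisms*, Theoret. Comput. Sci. 195 (1998).
16. J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983).
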